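\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amsthm,latexsym,amsmath,amssymb}

\newtheorem{tm}{Theorem}
\newtheorem{rem}[tm]{Remark}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{nota}[tm]{Notation}

\newcommand{\la}{\lambda}

\begin{document}
\title[Narayana numbers and a Markov chain]
{Narayana numbers, Schur-Szeg\H{o} composition and a Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note we give a short proof of the theorem of V.~Kostov and B.~Shapiro
that the eigenpolynomials of the Schur-Szeg\H{o} composition map converge to
the Narayana polynomials. We show that, up to signs and a common factor, the
coefficients of each eigenpolynomial form the stationary distribution of an
explicit Markov chain. In the limit, the balance equations of this chain become
the relation between neighbouring Narayana numbers. The existence and
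uniqueness of the eigenpolynomials and their convergence, at the rate $O(1/n)$,
are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Narayana numbers and polynomials}

Write $C_m^k$ for the binomial coefficient, with $C_m^k=0$ unless
$0\le k\le m$. The {\em Narayana numbers} and the {\em Narayana polynomials}
are
$$N_{m,k}=\frac{1}{m}C_m^{k-1}C_m^k\quad(1\le k\le m),\qquad
N_m(x)=\sum_{k=1}^mN_{m,k}x^k.$$
For instance, $N_3(x)=x+3x^2+x^3$ and $N_4(x)=x+6x^2+6x^3+x^4$. Since
$N_{m,k+1}/N_{m,k}=C_m^{k+1}/C_m^{k-1}$ for $1\le k<m$, one has
\begin{equation}\label{ratio}
(m-k)(m-k+1)N_{m,k}=k(k+1)N_{m,k+1},\qquad N_{m,1}=N_{m,m}=1.
\end{equation}
No other property of these numbers is needed in our proof.

\subsection{Schur-Szeg\H{o} composition}

For a fixed $n$, the {\em Schur-Szeg\H{o} composition} is the product
$$\Big(\sum_{k=0}^nC_n^k\alpha_kx^k\Big)\ast
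\Big(\sum_{k=0}^nC_n^k\beta_kx^k\Big)=\sum_{k=0}^nC_n^k\alpha_k\beta_kx^k.$$
Let $\mathcal A_n$ be the affine space of complex polynomials
$P=(x+1)(x^{n-1}+c_1x^{n-2}+\cdots+c_{n-1})$. By \cite{AlKo}, each
$P\in\mathcal A_n$ can be written as
\begin{equation}\label{fact}
P=K_{a_1}\ast\cdots\ast K_{a_{n-1}},\qquad K_a:=(x+1)^{n-1}(x+a),
\end{equation}
with numbers $a_i\in\mathbf C$ which are unique up to order.

\begin{nota}
For $P$ as in (\ref{fact}) put
$$\Phi_nP:=(x+1)(x+a_1)\cdots(x+a_{n-1}).$$
In the coordinates $c_1,\ldots,c_{n-1}$ on $\mathcal A_n$, this is the map of
\cite{Ko1,KS} which sends $(c_1,\ldots,c_{n-1})$ to the elementary symmetric
functions of $a_1,\ldots,a_{n-1}$.
\end{nota}

The map $\Phi_n$ is affine, see Lemma~\ref{values}. Its linear part, which we
also denote by $\Phi_n$, acts on the space $\mathcal V_n$ of polynomials of
degree at most $n-1$ divisible by $x+1$. Eigenvalues and eigenvectors always
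refer to this linear part. They were studied by Kostov \cite{Ko1}, who showed
that, apart from $(x+1)^{n-1}$, the eigenvectors and their eigenvalues are
\begin{equation}\label{eigen}
x(x+1)^{n-j-2}Q_{j,n}(x),\qquad
\la_{j+2,n}=\frac{n^{j+1}}{(n-1)\cdots(n-j-1)},\qquad 0\le j\le n-3,
\end{equation}
where $Q_{j,n}$ is monic of degree $j$. He also showed that $Q_{j,n}$ has a
coefficientwise limit $Q_j^*$ as $n\to\infty$. We take only the notation from
these results.

\subsection{Main result}

The main theorem of Kostov and Shapiro \cite{KS} (see \cite{KMS} for the
journal version, written with A.~Mart\'inez-Finkelshtein) says that the
polynomial $M_m(x):=(-1)^{m-1}xQ_{m-1}^*(-x)$ equals $N_m(x)$ for all $m\ge1$.
We prove it in the following form, see Subsection~\ref{prmain}.

\begin{tm}\label{main}
Fix an integer $j\ge0$.
\begin{enumerate}
\item For every $n\ge j+3$ there is exactly one monic polynomial $Q_{j,n}$ of
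degree $j$ such that $x(x+1)^{n-j-2}Q_{j,n}(x)$ is an eigenvector of $\Phi_n$
with the eigenvalue $\la_{j+2,n}$.
\item As $n\to\infty$ one has, coefficient by coefficient,
$$(-1)^jxQ_{j,n}(-x)=N_{j+1}(x)+O(1/n).$$
In particular, the limit $Q_j^*$ exists and $M_{j+1}(x)=N_{j+1}(x)$.
\end{enumerate}
\end{tm}

The proof in \cite{KS} starts from the results of \cite{Ko1} and expands the
coefficients of $Q_{j,n}$ to all orders in $1/(n-1)$. One induction shows that
every term is a polynomial in $j$ of known degree, and a second one identifies
the leading terms by interpolation. The theorem can also be derived from the
work of S.~Cooper and S.~Waldron \cite{CW} on the Bernstein operator by passing
through Jacobi polynomials, see Remark~\ref{Bern}.

Our proof rests on one observation: on the multiples of $x(x+1)^{n-j-2}$ the map
$\Phi_n/\la_{j+2,n}$ is given by an explicit stochastic matrix
(Proposition~\ref{stoch}). Several ingredients have precedents. The invariance
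of this space of multiples is used in \cite{Ko3}. Lemma~\ref{values} restates a
formula for the coefficients of $K_a$ given in \cite{Ko2}, where one also finds
that $\Phi_n$ preserves the alternation of signs of the $c_\nu$. The
birth-and-death rates which emerge as $n\to\infty$ are proportional to those of
a chain used by J.~Fulman and A.~R\"ollin \cite{FR} to study Narayana numbers
by Stein's method.

\section{Proofs}

\subsection{Preliminaries}

We first read off the values of $\Phi_nP$ from the coefficients of $P$. Let
$[x^k]P$ be the coefficient of $x^k$ in $P$. Consider the $n$ distinct points
$x_k:=k/(n-k)$, $k=0,\ldots,n-1$. They satisfy
\begin{equation}\label{nodes}
\frac{x_k}{x_k+1}=\frac{k}{n},\qquad \frac{1}{x_k+1}=\frac{n-k}{n}.
\end{equation}

\begin{lm}\label{values}
The map $\Phi_n$ is affine, and for every $P$ in $\mathcal A_n$ or in
$\mathcal V_n$ one has
\begin{equation}\label{val}
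[x^k]P=C_n^k\,\frac{(\Phi_nP)(x_k)}{(x_k+1)^n},\qquad k=0,\ldots,n-1.
\end{equation}
\end{lm}

\noindent
{\em Proof:} By (\ref{nodes}),
$[x^k]K_a=C_{n-1}^{k-1}+aC_{n-1}^k=C_n^k(x_k+a)/(x_k+1)$. Inserting this in
(\ref{fact}) gives (\ref{val}) on $\mathcal A_n$. A monic polynomial of degree
$n$ is an affine function of its values at $n$ distinct points, so $\Phi_n$ is
affine. Taking differences gives (\ref{val}) on $\mathcal V_n$.~~~~~$\Box$

\begin{nota}\label{coins}
Let $n\ge j+3$. Take $j$ coins, of which $i$ show heads. Number the heads by
$1,\ldots,i$ and the tails by $1,\ldots,j-i$. Turn the coins over
independently, a coin with number $r$ being turned with probability $r/n$.
Denote by $p_{i,l}$, $0\le i,l\le j$, the probability that $l$ coins show heads
afterwards. Equivalently,
\begin{equation}\label{gen}
\sum_{l=0}^jp_{i,l}\,y^l=
\prod_{r=1}^{i}\Big(\frac rn+\Big(1-\frac rn\Big)y\Big)
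\prod_{s=1}^{j-i}\Big(1-\frac sn+\frac sn\,y\Big).
\end{equation}
\end{nota}

These probabilities are the matrix entries of $\Phi_n/\la_{j+2,n}$.

\begin{prop}\label{stoch}
For $n\ge j+3$ the polynomials $E_i:=x(x+1)^{n-j-2}(-x)^i\in\mathcal V_n$,
$i=0,\ldots,j$, satisfy
$$\Phi_nE_i=\la_{j+2,n}\sum_{l=0}^jp_{i,l}E_l.$$
\end{prop}

\noindent
{\em Proof:} Call the right-hand side $F$. Formula (\ref{gen}) with $y=-x$
gives
$$\frac{F(x)}{(x+1)^n}=(-1)^i\la_{j+2,n}
\prod_{r=0}^{i}\Big(\frac{x}{x+1}-\frac rn\Big)
\prod_{s=0}^{j-i}\Big(\frac{1}{x+1}-\frac sn\Big).$$
Put $x=x_k$. Using (\ref{nodes}) and $\la_{j+2,n}=n^{j+2}(n-j-2)!/n!$ we get
$$C_n^k\,\frac{F(x_k)}{(x_k+1)^n}=(-1)^i\frac{(n-j-2)!}{k!\,(n-k)!}
\prod_{r=0}^{i}(k-r)\prod_{s=0}^{j-i}(n-k-s)=(-1)^iC_{n-j-2}^{k-i-1}.$$
(If $k\le i$ or $n-k\le j-i$, both sides of the last equality are zero.) The
result is $[x^k]E_i$. By Lemma~\ref{values}, the polynomials $F$ and
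$\Phi_nE_i$ therefore agree at $x_0,\ldots,x_{n-1}$. Both have degree at most
$n-1$, so they are equal.~~~~~$\Box$

\subsection{Proof of Theorem~\protect\ref{main}}\label{prmain}

$1^0$. The $E_i$ are linearly independent. By Proposition~\ref{stoch}, a
nonzero combination $\sum_i\pi_iE_i$ is an eigenvector with the eigenvalue
$\la_{j+2,n}$ if and only if
\begin{equation}\label{stat}
\sum_{m=0}^j\pi_m\,p_{m,l}=\pi_l,\qquad l=0,\ldots,j.
\end{equation}
By (\ref{gen}), the matrix $(p_{m,l})$ has positive entries and row sums $1$.
For any such matrix the solutions of (\ref{stat}) are the multiples of a single
vector with all $\pi_i>0$ and $\sum_i\pi_i=1$, the {\em stationary
distribution} (Perron's theorem, see e.g. \cite[Section~8.2]{HJ}). From now on
$(\pi_i)$ denotes this vector, which depends on $n$. Since $\pi_j\neq0$, part
(1) follows, with
\begin{equation}\label{Q}
(-1)^jQ_{j,n}(-x)=\sum_{i=0}^j\frac{\pi_i}{\pi_j}\,x^i.
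\end{equation}

$2^0$. Let $n\to\infty$; all implied constants depend only on $j$. The
probability that two or more coins are turned is $O(n^{-2})$. The probability
that a given coin with number $r$ is the only one turned is $r/n+O(n^{-2})$.
Hence $p_{m,l}=O(n^{-2})$ for $|m-l|\ge2$, and for $0\le i<j$ one has
$$p_{i,i+1}=\frac{1+\cdots+(j-i)}{n}+O(n^{-2}),\qquad
p_{i+1,i}=\frac{1+\cdots+(i+1)}{n}+O(n^{-2}).$$
Sum (\ref{stat}) over $l\le i$ and use that the row sums are $1$. This shows
that the flows out of and into the set $\{0,\ldots,i\}$ are equal:
$$\sum_{m\le i<l}\pi_m\,p_{m,l}=\sum_{l\le i<m}\pi_m\,p_{m,l}.$$
As $0<\pi_m\le1$, multiplication by $2n$ yields
\begin{equation}\label{balance}
(j-i)(j-i+1)\,\pi_i=(i+1)(i+2)\,\pi_{i+1}+O(1/n),\qquad 0\le i<j.
\end{equation}

$3^0$. Up to the error term, (\ref{balance}) is the relation (\ref{ratio})
between $N_{j+1,i+1}$ and $N_{j+1,i+2}$. Applying it for $i=0,1,\ldots$ in
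turn, we obtain
$$\pi_i=N_{j+1,i+1}\,\pi_0+O(1/n),\qquad i=0,\ldots,j.$$
The $\pi_i$ add up to $1$, so $\pi_0$ tends to $1/N_{j+1}(1)>0$. Since
$N_{j+1,j+1}=1$, it follows that $\pi_i/\pi_j=N_{j+1,i+1}+O(1/n)$. By
(\ref{Q}), this is part (2).~~~~~$\Box$

\begin{rem}
Exchanging heads and tails shows that $\pi_i=\pi_{j-i}$. This is the
self-reciprocity of $Q_{j,n}$ found in \cite{Ko1}. For example, if $j=2$, then
$p_{0,1}=(3n-4)/n^2$, $p_{1,0}=(n-1)/n^2$ and $\pi_0p_{0,2}=\pi_2p_{2,0}$. The
equality of flows for $i=0$ gives
$$xQ_{2,n}(-x)=x+\frac{3n-4}{n-1}\,x^2+x^3\longrightarrow N_3(x).$$
Thus the error term in Theorem~\ref{main} cannot be improved in general.
\end{rem}

\begin{rem}\label{Bern}
Put $\widehat P(t):=(1-t)^nP(t/(1-t))$. Lemma~\ref{values} says that
$\widehat P=B_n(\widehat{\Phi_nP})$, where
$(B_nf)(t)=\sum_{k=0}^nf(k/n)C_n^kt^k(1-t)^{n-k}$ is the Bernstein operator.
Cooper and Waldron \cite[Theorems~4.1 and~4.5]{CW} computed the limits of the
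monomial coefficients of the monic eigenpolynomial of $B_n$ of degree $j+2$.
They identified the limit as a multiple of $t(t-1)P_j^{(1,1)}(2t-1)$, where
$P_j^{(1,1)}$ is a Jacobi polynomial. Together with the known identity
$$(j+1)N_{j+1}(x)=x(1-x)^jP_j^{(1,1)}\Big(\frac{1+x}{1-x}\Big),$$
cf. \cite{KMS}, this gives another derivation of $M_{j+1}=N_{j+1}$. The proof
above uses none of these facts, because in the basis $E_i$ the Narayana numbers
appear directly.
\end{rem}

\end{document}
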